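\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Second-Order Minimax Estimation of Dense Signals\\ in High-Dimensional Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear model with $n$ observations and $d$ Gaussian predictors, ridge regression is asymptotically minimax over $\ell^2$-spheres and $\ell^2$-balls. Dicker (2012, 2016) proved this by bounding the excess risk of ridge regression in terms of the condition number of the design. We find the leading term of this excess risk. It is an explicit function of the spectrum of the design, and the error bound holds for all $n$, all $d\ge2$ and every radius. A closed-form nonlinear correction to ridge regression removes the leading term. When $d\asymp n$, including $d=n$, we obtain the minimax risk over spheres and over balls with error $O(d^{-2})$, together with an estimator that is minimax to that accuracy. Ridge regression misses by an explicit positive multiple of $1/d$. We also prove an inequality that implies Dicker's theorem, yields bounds free of the condition number, and applies to non-Gaussian predictors. It identifies a narrow regime of nearly square designs and very strong signals outside which ridge regression is always asymptotically minimax. We show that asymptotic minimaxity over spheres can fail inside this regime.

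\medskip\noindent
\emph{AMS subject classifications:} Primary 62J05; secondary 62C20.

\noindent
\emph{Keywords:} ridge regression, second-order minimax, spherical prior, van Trees inequality.
\end{abstract}

\section{Introduction}

When nothing is known about a regression vector except its size, the natural parameter spaces are Euclidean balls and spheres, and the natural estimator is ridge regression. Dicker (2012, 2016) justified this choice for high-dimensional linear models with Gaussian predictors. His main theorem bounds the difference between the risk of optimally tuned ridge regression and the minimax risk over a sphere. The bound is $O(1/d)$ if $d/n\to\rho\in(0,\infty)\setminus\{1\}$. It deteriorates as the design becomes square, and it is infinite if $|n-d|\le1$.

This leaves several questions open. Is the difference really of order $1/d$, and if so, what is the constant? Can a simple estimator recover it? Is the answer the same for balls? Does the deterioration near $d=n$ come from the problem or from the proof? Higher-order expansions of minimax risks are available for rather few high-dimensional problems; see Maleki et al.\ (2026) for a discussion.

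This paper answers the four questions. As an example, let $n=d$, where the earlier bound is infinite, and consider the unit ball. We show that the maximum risk of ridge regression and the minimax risk are, respectively,
\[
\frac{\sqrt5-1}{2}+\frac{0.0763\ldots}{d}+O(d^{-2})
\qquad\text{and}\qquad
\frac{\sqrt5-1}{2}+\frac{0.0285\ldots}{d}+O(d^{-2}).
\]
The second value is attained by an explicit one-step modification of ridge regression. The proofs rest on exact identities for the posterior distribution under the uniform prior on a sphere. These identities hold conditionally on an arbitrary design matrix, so no spectral assumptions are needed, and the cases $d\le n$ and $d>n$ are treated together.

\section{Background and preliminaries}

\subsection{Statistical setting}

We observe an $n\times d$ matrix $X$ and the vector
\[
y=X\beta+\epsilon,
\]
where $\beta\in\R^d$ is unknown and $\epsilon\sim N(0,I_n)$ is independent of $X$. Throughout, $n\ge1$, $d\ge2$ and $0<c<\infty$. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\|\cdot\|_F$ for the Frobenius norm.

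The design is called \emph{Gaussian} if the entries of $X$ are iid $N(0,1)$. It is \emph{orthogonally invariant} if $XU$ has the law of $X$ for every orthogonal matrix $U$, and \emph{symmetric} if this holds for every signed permutation matrix $U$. Each of these classes is contained in the next. Any matrix with iid symmetrically distributed entries is a symmetric design, however heavy the tails. An \emph{arbitrary} design may have any distribution, including a point mass.

The risk of an estimator is $R(\hat\beta,\beta)=E_\beta\|\hat\beta-\beta\|^2$, with the expectation over both $X$ and $\epsilon$. For the Gaussian design it is also the excess out-of-sample prediction error. Let $S(c)$ and $B(c)$ be the sphere and the closed ball of radius $c$ about the origin, and put
\[
R^{(s)}(c)=\inf_{\hat\beta}\sup_{\beta\in S(c)}R(\hat\beta,\beta),\qquad
R^{(b)}(c)=\inf_{\hat\beta}\sup_{\beta\in B(c)}R(\hat\beta,\beta).
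\]
Let $\pi_c$ be the uniform distribution on $S(c)$, and let $R^{(\pi)}(c)$ be its Bayes risk. An estimator is \emph{equivariant} if $\hat\beta(y,XU)=U^T\hat\beta(y,X)$ for all orthogonal $U$. The infimum of $R(\hat\beta,\beta)$ over equivariant estimators is denoted by $R^{(e)}(\beta)$.

\subsection{Ridge regression and the uniform prior}

Set
\[
\lambda=d/c^2,\qquad M=\lambda(X^TX+\lambda I)^{-1},\qquad N=I-M,\qquad t_k=\tr M^k .
\]
The ridge estimator is $\hat\beta_r=(X^TX+\lambda I)^{-1}X^Ty$. Define
\[
R^{(r)}(c)=\frac{c^2}{d}E\,t_1,\qquad \Delta(c)=R^{(r)}(c)-R^{(\pi)}(c).
\]
The following facts are standard. For the Gaussian design they appear in Dicker (2012).

\begin{prop}\label{p:basic}
\begin{itemize}
\item[(a)] For an arbitrary design, $\int R(\hat\beta_r,\beta)\,d\pi_c(\beta)=R^{(r)}(c)$. In particular, $\Delta(c)\ge0$.
\item[(b)] For a symmetric design, $R(\hat\beta_r,\beta)\le R^{(r)}(c)$ on $B(c)$, with equality on $S(c)$. Hence
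\[
R^{(r)}(c)-\Delta(c)\le R^{(s)}(c)\le R^{(b)}(c)\le R^{(r)}(c).
\]
\item[(c)] For an orthogonally invariant design, equivariant estimators have constant risk on spheres, and $R^{(\pi)}(c)=R^{(s)}(c)=R^{(e)}(\beta)$ for $\beta\in S(c)$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\hat\beta_r-\beta=-M\beta+\lambda^{-1}MX^T\epsilon$, we have
$R(\hat\beta_r,\beta)=\beta^TE(M^2)\beta+\lambda^{-1}E(t_1-t_2)$.
Averaging over $\beta$ gives (a). For a symmetric design, $E(M^2)$ commutes with all signed permutations and so equals $d^{-1}E(t_2)I$. This gives (b). The first claim in (c) follows from the substitution $X\mapsto XU$. The second follows because the posterior mean under $\pi_c$ is equivariant.
\end{proof}

\subsection{Existing bounds and related work}

Let $\ell_1,\dots,\ell_d\ge0$ be the eigenvalues of $X^TX$. Let $\chi$ be the ratio of the largest to the smallest nonzero eigenvalue, with $\chi=1$ if $X=0$. Theorem 1 of Dicker (2012), which is Theorem 2 of Dicker (2016), states that for the Gaussian design with $n>2$,
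\begin{equation}\label{e:dicker}
\Delta(c)\le\frac{1}{n\wedge d}E\Big\{\chi\sum_{\ell_i>0}\frac1{\ell_i+\lambda}\Big\}
+\frac{2(d-n)_+}{c^2(n-2)}E\sum_{\ell_i>0}\frac1{(\ell_i+\lambda)^2}.
\end{equation}
The proof uses Brown's identity and Stam's inequality to reduce to the case $X^TX\propto I$, where Marchand (1993) had shown that $\Delta(c)\le R^{(r)}(c)/d$. The factor $\chi$ is the price of this reduction. For $d/n$ bounded away from $0$, $1$ and $\infty$, Dicker (2016) deduced a closed form for the minimax risk with error $O(n^{-1/2})$.

Pathak, Wainwright and Xiao (2024) treat general random designs and general ellipsoids. They determine the minimax risk within a factor of four, and they give refinements under which the factor tends to one. Their setting is much broader than ours, but their results, like Pinsker's (1980) theorem, concern the first-order term.

The uniform prior on a sphere has also been studied in connection with the Thouless--Anderson--Palmer (TAP) free energy. Qiu and Sen (2023) proved a TAP formula at high noise. Yu and Liu (2025) extended it to all noise levels and showed that near-maximizers of the TAP functional are close to a ridge estimator. Liu and Yu (2026) study the finite-size accuracy of the formula and universality of the posterior geometry. Closeness of the spherical Bayes rule to ridge regression is thus a familiar phenomenon. Our contribution is the leading term of their difference for an arbitrary design, its exact cost in risk, and the consequences for minimax estimation. To our knowledge these are new.

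Second-order minimaxity over balls of fixed dimension and growing radius goes back to Levit (1980) and Bickel (1981). That limit is different from the one in Theorem \ref{t:ball} below, where the dimension grows and the signal-to-noise ratio per coordinate stays bounded.

\subsection{Outline of the paper}

Section 3 states three theorems and derives their consequences for the Gaussian design. Section 4 passes to a sequence model and collects two tools. Sections 5, 6 and 7 prove the theorems in order.

\section{Main results}

The first theorem is an inequality with explicit constants. Put
\[
h_i=\Big(\sum_{j\ne i}\frac1{2\ell_i+\ell_j}\Big)^{-1}\quad\text{if }\ell_i>0,\qquad h_i=0\quad\text{if }\ell_i=0 .
\]

\begin{thm}\label{t:ineq}
For an arbitrary design,
\begin{equation}\label{e:vt}
R^{(\pi)}(c)\ge E\sum_{i=1}^d\Big\{\lambda+\frac d{d+2}(\ell_i+h_i)\Big\}^{-1}.
\end{equation}
Moreover,
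\begin{itemize}
\item[(a)] $\displaystyle\Delta(c)\le\frac{3c^2}{d}E\Big(\frac{\tr M^2}{\tr M}\Big)\le\frac{3c^2}{d}$;
\item[(b)] $\displaystyle\Delta(c)\le\frac1dE\Big\{\chi\sum_{\ell_i>0}\frac1{\ell_i+\lambda}\Big\}$.
\end{itemize}
\end{thm}

Part (b) implies \eqref{e:dicker}. For $d>n$ it replaces $1/n$ by $1/d$ and deletes the second term. Part (a) removes the condition number. By Proposition \ref{p:basic}(b), ridge regression is within $3c^2/d$ of minimax, over $S(c)$ and over $B(c)$, for every symmetric design.

The second theorem is our main result. Define
\[
v=\tr(I-N^2),\qquad G=\frac{2\tr(N^2)\tr(M^2N)}{d\,v},\qquad r=\frac{\tr M}{\|M\|}.
\]
Here $r\in[1,d]$ is the effective rank of $M$. Note that $t_1\le v\le2t_1$ and $0\le G\le2\|M\|$. The \emph{corrected ridge estimator} is
\begin{equation}\label{e:est}
\hat\beta_+=\hat\beta_r-\frac Tv\,M\hat\beta_r,\qquad T=\lambda\|\hat\beta_r\|^2-\tr N .
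\end{equation}

\begin{thm}\label{t:main}
There is an absolute constant $C$ such that the following hold for an arbitrary design, with $\cE=(c^2/d)\,E\{\tr(MN)/r^2\}$.
\begin{itemize}
\item[(a)] $\displaystyle\Big|\Delta(c)-\frac{c^2}{d}E\,G\Big|\le C\cE$.
\item[(b)] $\displaystyle0\le\int R(\hat\beta_+,\beta)\,d\pi_c(\beta)-R^{(\pi)}(c)\le C\cE$.
\end{itemize}
In particular, if the design is orthogonally invariant and $\|\beta\|=c$, then
\[
\Big|R(\hat\beta_r,\beta)-R^{(e)}(\beta)-\frac{c^2}dE\,G\Big|\le C\cE,
\qquad R(\hat\beta_+,\beta)\le R^{(s)}(c)+C\cE .
\]
\end{thm}

To see the size of the remainder, note that $\tr(MN)/r^2\le1/t_1$. By Jensen's inequality,
\begin{equation}\label{e:rem}
t_1\ge\frac{d}{1+c^2\|X\|_F^2/d^2},\qquad\text{and so}\qquad
\cE\le\frac{c^2}{d^2}\Big(1+\frac{c^2E\|X\|_F^2}{d^2}\Big).
\end{equation}
Thus $\cE=O(d^{-2})$ whenever $c$, $n/d$ and the second moments of the entries of $X$ are bounded.

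If $M=\mu I$, then $G=2\mu(1-\mu)^3/(2-\mu)$, while Marchand's bound has $\mu$ in place of $G$. Letting $d\to\infty$ and $\mu\to0$ shows that the constant $3$ in the first inequality of Theorem \ref{t:ineq}(a) cannot be lowered below $1$.

The correction in \eqref{e:est} has a simple meaning. Under the prior $N(0,\lambda^{-1}I)$, for which ridge regression is Bayes, the posterior mean of $\|\beta\|^2$ is $c^2+T/\lambda$. The estimator $\hat\beta_+$ is the linearization in $T$ of ridge regression with penalty $\lambda(1+T/v)$. It shrinks more when the Gaussian posterior overshoots the known radius, and less when it undershoots.

Deep inside the ball $T$ is large and negative, so the correction has to be limited. Let $\tilde\beta_+$ be defined by \eqref{e:est} with $T$ replaced by its projection $\tilde T$ onto $[-2d^{3/4},2d^{3/4}]$.

\begin{thm}\label{t:ball}
For each $K<\infty$ there is a constant $C_K$ such that, for the Gaussian design with $nc^2\le Kd$,
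\[
R^{(s)}(c)\le R^{(b)}(c)\le\sup_{\beta\in B(c)}R(\tilde\beta_+,\beta)\le R^{(s)}(c)+C_K\frac{c^2}{d^2}.
\]
\end{thm}

In the rest of this section the design is Gaussian, so that $\Delta(c)=R^{(r)}(c)-R^{(s)}(c)$. We use two known facts. First, with probability at least $1-2e^{-t^2/2}$, all nonzero singular values of $X$ lie within $\sqrt{n\wedge d}+t$ of $\sqrt{n\vee d}$ (Davidson and Szarek, 2001). Second, if $n\ge d$ and $k=n-d+1$, then
\begin{equation}\label{e:cd}
P\big\{\|(X^TX)^{-1}\|\ge e^2nt/k^2\big\}\le t^{-k/2},\qquad t\ge1
\end{equation}
(Chen and Dongarra, 2005; see Halko, Martinsson and Tropp, 2011, Proposition A.3).

\subsection{$d/n\to0$}

\begin{prop}\label{p:zero}
If $c$ is fixed, $d\to\infty$ and $d/n\to0$, then $\Delta(c)\sim1/n$.
\end{prop}

\begin{proof}
We have $\max_i|\ell_i/n-1|\to0$ in probability and $\lambda/n\to0$. Hence $nG/\lambda\to1$ and $n\tr(MN)/(\lambda r^2)\to0$ in probability. Both quantities are at most $2n\|(X^TX)^{-1}\|$, which is eventually bounded in $L^2$ by \eqref{e:cd}. Their expectations therefore converge, and Theorem \ref{t:main}(a) applies.
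\end{proof}

In this regime, exact knowledge of $\|\beta\|$ is worth one degree of freedom.

\subsection{$d/n\to\rho\in(0,\infty)$}

Put $\phi=n/d$ and $s=1/c^2$, and define
\begin{gather*}
D=\sqrt{(\phi-1+s)^2+4s},\qquad x=\frac{1-\phi-s+D}{2},\\
\kappa=\frac{2s\phi}{D^3}\cdot\frac{(1-x)(D-s)}{xD+s(1-x)} .
\end{gather*}
Since $0<x<1$ and $D>s$, we have $\kappa>0$. The quantity $c^2x$ is the first-order risk found by Dicker (2012, 2016).

\begin{prop}\label{p:prop}
Uniformly for $d/n$ and $c$ in compact subsets of $(0,\infty)$,
\begin{align*}
R^{(r)}(c)&=c^2x+\frac1d\cdot\frac{1-x}{D^2}+O(d^{-2}),\\
R^*(c)&=c^2x+\frac1d\Big(\frac{1-x}{D^2}-\kappa\Big)+O(d^{-2}),
\end{align*}
where $R^*(c)$ is any of $R^{(s)}(c)$, $R^{(b)}(c)$ and $\sup_{\beta\in B(c)}R(\tilde\beta_+,\beta)$.
\end{prop}

The $1/d$ term in the first line is the usual bias of a linear spectral statistic (Bai and Silverstein, 2004). We rederive it by the standard resolvent argument because we need the error term and two derivatives.

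\begin{proof}
Let $W=(X^TX+dsI)^{-1}$, $g(s)=\tr W$ and $\bar g=Eg=R^{(r)}(c)$. Primes denote derivatives in $s$. For fixed $j$, the derivative $g^{(j)}=(-d)^jj!\tr W^{j+1}$ is bounded. The gradient of $\tr W^k$ with respect to $X$ is $-2kXW^{k+1}$, whose squared Frobenius norm is at most $4k^2d\lambda^{-2k-1}$. The Gaussian Poincar\'e inequality therefore gives $\Var g^{(j)}=O(d^{-2})$.

Gaussian integration by parts gives
\[
E\tr(XWX^T)=E\big\{n\tr W-\tr(XWX^T)\tr W-\tr(XW^2X^T)\big\}.
\]
Here $\tr(XWX^T)=d(1-sg)$ and $\tr(XW^2X^T)=(sg)'$. Thus
\[
s\bar g^2+(\phi-1+s)\bar g-1=(s\bar g)'/d-s\Var g .
\]
The positive root of the quadratic on the left is $g_0=x/s$, so
\begin{equation}\label{e:loop}
(\bar g-g_0)(s\bar g+1/g_0)=(s\bar g)'/d-s\Var g .
\end{equation}
The right side and its first two derivatives are $O(1/d)$. The second factor on the left is bounded below and has bounded derivatives. Hence $\bar g^{(j)}=g_0^{(j)}+O(1/d)$ for $j\le2$. Direct calculation gives
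\[
sg_0+1/g_0=D,\qquad x'=(1-x)/D,\qquad x''=-2\phi/D^3 .
\]
Substituting into \eqref{e:loop} proves the expansion of $R^{(r)}(c)$.

Next, $v/d=(s^2g)'$, $\tr(N^2)/d=1-v/d$ and $\tr(M^2N)/d=-s^2(sg)''/2$. By the bounds on means and variances just obtained,
\[
\frac vd=x+\frac{s(1-x)}D+O(1/d),\qquad \frac{\tr(M^2N)}d=\frac{s^2\phi}{D^3}+O(1/d)
\]
in $L^1$. The variable $G$ is bounded by $2$. As a function of these two quantities, it is Lipschitz in a neighborhood of fixed size of the displayed values, where it equals $s\kappa$. Therefore $EG=s\kappa+O(1/d)$. Theorem \ref{t:main}(a) and \eqref{e:rem} give $\Delta(c)=\kappa/d+O(d^{-2})$. This proves the claim for $R^{(s)}(c)$, and Theorem \ref{t:ball} gives the other two.
\end{proof}

\subsection{$d/n\to\infty$}

For fixed $c$, the right side of \eqref{e:dicker} is of order $1/d$ in this regime. The true value is much smaller.

\begin{prop}\label{p:inf}
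If $c$ is fixed, $n\to\infty$ and $d/n\to\infty$, then
\[
\Delta(c)\sim\frac{2c^8}{(1+c^2)^5}\,\frac{n^2}{d^3}.
\]
\end{prop}

\begin{proof}
The matrix $M$ has $d-n$ eigenvalues equal to one. The other $n$ converge to $1/(1+c^2)$, uniformly and in probability. Since $d-n\le v\le d$, the variable $d^2G/n^2$ is bounded and converges in probability to $2c^6/(1+c^2)^5$. Also $\tr(MN)/r^2\le n/(d-n)^2=o(n^2/d^2)$. Now apply Theorem \ref{t:main}(a).
\end{proof}

Propositions \ref{p:zero} and \ref{p:inf} concern spheres. Theorem \ref{t:ball} extends the latter to balls when $n^2/d\to\infty$. We do not determine the second-order term for balls when $nc^2/d\to\infty$.

\subsection{Nearly square designs and strong signals}

When $d/n\to1$, Dicker (2012) obtains asymptotic minimaxity uniformly over bounded $c$. The next result shows that it holds as $d\to\infty$ whenever $|n-d|\to\infty$ or $c=o(d)$. It also shows that some condition of this kind is necessary.

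\begin{prop}\label{p:square}
\begin{itemize}
\item[(a)] There is an absolute constant $C$ such that, for all $n$, $d$ and $c$,
\[
0\le1-\frac{R^{(b)}(c)}{R^{(r)}(c)}\le1-\frac{R^{(s)}(c)}{R^{(r)}(c)}\le C\Big(\frac1d+\frac1{|n-d|+1+d/c}\Big).
\]
\item[(b)] If $n\ge d+2$, then
\[
\limsup_{c\to\infty}\frac{R^{(s)}(c)}{R^{(r)}(c)}\le\Big(1-\frac1d\Big)\Big(1-\frac1{n-d}\Big).
\]
\end{itemize}
Hence, for $n\ge d+2$, the quantity $\sup_c\{1-R^{(s)}(c)/R^{(r)}(c)\}$ lies between two positive absolute multiples of $1/d+1/(n-d)$.
\end{prop}

\begin{proof}
(a) Let $k=|n-d|+1$, $u=d/c=\sqrt{d\lambda}$, $W=M/\lambda$ and $\bar g=R^{(r)}(c)$. We first bound $\bar g$ from below by a standard Schur complement argument. Write $X=(X_1,X_-)$, where $X_1$ is the first column. Then $1/W_{11}=\lambda+\lambda X_1^T(X_-X_-^T+\lambda I)^{-1}X_1$. By interlacing,
\[
E(1/W_{11})=\lambda+n-d+1+\lambda E\tr(X_-^TX_-+\lambda I)^{-1}\le\lambda+k+\lambda\bar g .
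\]
Jensen's inequality gives $\bar g(\lambda+k+\lambda\bar g)\ge d$, and therefore $\bar g\ge d/(\lambda+k+u)$. By Theorem \ref{t:ineq}(a) and $\|W\|\le1/\lambda$,
\begin{equation}\label{e:rel}
\frac{\Delta(c)}{\bar g}\le\frac{3E\|W\|}{\bar g}\le\frac3d+\frac{3(k+u)}dE\|W\| .
\end{equation}
If $u\ge k$, the last term is at most $3(k+u)/u^2\le12/(k+u)$.

If $u<k$, it suffices to prove a bound of order $1/d+1/k$. This is trivial for $k\le2$, so let $k\ge3$. If $d>n$, then $\tr W\ge(k-1)\|W\|$, and the first inequality in \eqref{e:rel} suffices. If $n>d$, then \eqref{e:cd} gives $E\|W\|\le3e^2(d+k)/k^2$, and the second suffices.

(b) Fix $X$ of full rank and put $\Sigma=(X^TX)^{-1}$. Write $\beta=cw$, with $w$ uniform on $S(1)$. The least squares estimator is $\hat\beta_0=\beta+\xi$, where $\xi\sim N(0,\Sigma)$. With $\hat w=\hat\beta_0/\|\hat\beta_0\|$, consider the estimator
\[
\hat\beta_0-(\|\hat\beta_0\|-c)\frac{\Sigma\hat w}{\hat w^T\Sigma\hat w}.
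\]
Its error has norm at most $(1+\chi)\|\xi\|$, and it converges to $\xi-\Sigma ww^T\xi/(w^T\Sigma w)$ as $c\to\infty$. Given $w$, this limit has mean zero and covariance
\[
\Sigma-\frac{\Sigma ww^T\Sigma}{w^T\Sigma w}=P(P^TX^TXP)^{-1}P^T,
\]
where the columns of $P$ are an orthonormal basis of $w^\perp$. By dominated convergence, the Bayes risk given $X$ has upper limit at most $E\{\tr(P^TX^TXP)^{-1}\mid X\}$.

This conditional Bayes risk is also at most $\tr\Sigma$, which has mean $d/(n-d-1)$. Since $XP$ is an $n\times(d-1)$ Gaussian matrix, the reverse Fatou lemma gives $\limsup_{c\to\infty}R^{(s)}(c)\le(d-1)/(n-d)$. Finally, $R^{(r)}(c)\uparrow d/(n-d-1)$.
\end{proof}

\section{An equivalent sequence model}

\subsection{The model}

From now on we condition on $X$, and $E$ denotes expectation over $\beta\sim\pi_c$ and $\epsilon$. Since $X$ is observed and independent of $\beta$, Theorems \ref{t:ineq} and \ref{t:main} follow from their conditional versions by integration.

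Write $X^TX=U\operatorname{diag}(\ell_i)U^T$ with $U$ orthogonal, and set
\[
\theta=\sqrt\lambda\,U^T\beta,\qquad b=U^TX^Ty/\sqrt\lambda,\qquad a_i=\ell_i/\lambda .
\]
This change of scale multiplies squared errors by $\lambda=d/c^2$. The vector $\theta$ is uniform on $S(\sqrt d)$, and
\[
b_i=a_i\theta_i+\sqrt{a_i}\,z_i,\qquad i=1,\dots,d,
\]
where $z\sim N(0,I_d)$ is independent of $\theta$. (When $a_i=0$, take $z_i$ to be an auxiliary variable.) The posterior density of $\theta$ with respect to the uniform distribution is proportional to
\begin{equation}\label{e:post}
\exp\Big(\sum_ib_i\theta_i-\frac12\sum_ia_i\theta_i^2\Big).
\end{equation}

In these coordinates $M$ and $N$ are diagonal, with entries $\mu_i=1/(1+a_i)$ and $\nu_i=1-\mu_i$. Put $\sigma_i=\sqrt{\mu_i\nu_i}$. The ridge estimator $m$ and its error $e=\theta-m$ are given by
\begin{equation}\label{e:me}
m_i=\mu_ib_i=\nu_i\theta_i+\sigma_iz_i,\qquad e_i=\mu_i\theta_i-\sigma_iz_i .
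\end{equation}
Thus $E\|e\|^2=t_1$ and $T=\|m\|^2+t_1-d$. The estimator \eqref{e:est} becomes $\delta=m-(T/v)Mm$. We write
\begin{gather*}
\bar\theta=E(\theta\mid b),\qquad \cB=E\|\bar\theta-\theta\|^2,\\
\omega=\max_i\mu_i,\qquad p=\frac1d\sum_i\nu_i^2,\qquad \alpha=\frac d{d+2}.
\end{gather*}
Then $r=t_1/\omega$, $v=d(1-p)=\sum_i\mu_i(1+\nu_i)$ and $G=2p\tr(M^2N)/v$. Recall that $E\theta_i^2=1$, $E\theta_i^4=3\alpha$ and $E\theta_i^2\theta_j^2=\alpha$ for $i\ne j$.

\subsection{Integration by parts on the sphere}

For $i\ne j$, let $L_{ij}=\theta_j\partial_i-\theta_i\partial_j$. Derivatives are taken in $\theta$ with $b$ held fixed. Put
\[
\xi_i=b_i-a_i\theta_i=\sqrt{a_i}\,z_i=\theta_i-e_i/\mu_i .
\]
The following is a spherical form of Stein's lemma.

\begin{lemma}\label{l:ibp}
If $F$ is a polynomial in $\theta$ whose coefficients may depend on $b$, then
\[
E\{L_{ij}F+(\theta_j\xi_i-\theta_i\xi_j)F\mid b\}=0 .
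\]
\end{lemma}

\begin{proof}
The operator $L_{ij}$ generates rotations in the $(i,j)$ plane. Hence $L_{ij}$ applied to any smooth function integrates to zero over the sphere. Apply this to the product of $F$ and \eqref{e:post}.
\end{proof}

\subsection{Moments}

Write $|Y|_q=(E|Y|^q)^{1/q}$ for $q\ge2$. In Sections 4--6, the constants implied by $\lesssim$ and $O(\cdot)$ depend at most on $q$.

Let $d\varrho^2$ be chi-squared with $d$ degrees of freedom, where $\varrho\ge0$ is independent of $(\theta,z)$. Then $\theta^\circ=\varrho\theta\sim N(0,I_d)$. If a polynomial $F(\theta,z)$ is homogeneous of degree $k$ in $\theta$, then
\begin{equation}\label{e:hom}
EF(\theta^\circ,z)=E(\varrho^k)\,EF(\theta,z),\qquad |F(\theta,z)|_q\le|F(\theta^\circ,z)|_q .
\end{equation}
The inequality holds because $E\varrho^2=1$ implies $E\varrho^{kq}\ge1$.

\begin{lemma}\label{l:mom}
For $w\in\R^d$, each of the sums
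\[
\sum_jw_j(\theta_j^2-1),\qquad\sum_jw_j\theta_jz_j,\qquad\sum_jw_j(z_j^2-1)
\]
has $L^q$ norm $O(\|w\|)$. Moreover,
\[
|\theta_i|_q\lesssim1,\qquad|m_i|_q\lesssim\sqrt{\nu_i},\qquad|e_i|_q\lesssim\sqrt{\mu_i},\qquad|T|_q\lesssim\sqrt{t_1}.
\]
\end{lemma}

\begin{proof}
On the sphere, the first sum equals $\sum_j(w_j-\bar w)\theta_j^2$, where $\bar w$ is the average of the $w_j$. All three sums are now homogeneous in $\theta$, so by \eqref{e:hom} we may replace $\theta$ by $\theta^\circ$. They become centered Gaussian quadratic forms with variance at most $2\|w\|^2$. All $L^q$ norms of such forms are equivalent, which proves the first claim.

The bounds on $\theta_i$, $m_i$ and $e_i$ follow from \eqref{e:hom} and \eqref{e:me}. Finally, $T=T_2+T_1+T_0$, where
\begin{equation}\label{e:T}
T_2=\sum_j(\nu_j^2-p)\theta_j^2,\qquad T_1=2\sum_j\nu_j\sigma_j\theta_jz_j,\qquad T_0=\sum_j\sigma_j^2(z_j^2-1).
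\end{equation}
On the sphere, $T_2=-\sum_j(1-\nu_j^2)(\theta_j^2-1)$, and $0\le1-\nu_j^2\le2\mu_j$. So each of the three terms has $L^q$ norm $O(\sqrt{t_1})$.
\end{proof}

\section{Proof of Theorem \ref{t:ineq}: A weighted information inequality}

The argument is of van Trees type. Weighted versions of that inequality are due to Bobrovsky, Mayer-Wolf and Zakai (1987) and Gill and Levit (1995), and Jupp (2010) gives a version for manifolds. What is specific to the present problem is the choice of weights, which keeps the large eigenvalues of $X^TX$ from affecting the other coordinates.

\begin{prop}\label{p:vt}
Fix $i$, and let $(w_j)_{j\ne i}$ be real numbers with sum one. Then
\[
E(\bar\theta_i-\theta_i)^2\ge\Big[1+\alpha\Big\{a_i+\sum_{j\ne i}(2a_i+a_j)w_j^2\Big\}\Big]^{-1}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{l:ibp} with $F=w_j\theta_j(\bar\theta_i-\theta_i)$. Sum over $j\ne i$ and take expectations. This gives $E\{(\bar\theta_i-\theta_i)H\}=\sum_{j\ne i}w_jE\theta_j^2=1$, where
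\[
H=\xi_i\sum_{j\ne i}w_j\theta_j^2-\theta_i\sum_{j\ne i}w_j\theta_j\xi_j-\theta_i .
\]
The variables $\xi_j\sim N(0,a_j)$ are independent of each other and of $\theta$. Therefore
\[
EH^2=\alpha a_i\Big(1+2\sum_{j\ne i}w_j^2\Big)+\alpha\sum_{j\ne i}a_jw_j^2+1 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

If $a_i>0$, take $w_j$ proportional to $1/(2a_i+a_j)$. Then $\sum_{j\ne i}(2a_i+a_j)w_j^2=h_i/\lambda$. If $a_i=0$, then \eqref{e:post} is even in $\theta_i$, so $\bar\theta_i=0$ and $E(\bar\theta_i-\theta_i)^2=1$. Summing over $i$ proves \eqref{e:vt}.

For part (a), let $t_{k,i}=t_k-\mu_i^k$ and take $w_j=\mu_j/t_{1,i}$. Since $\alpha\le1$, $\mu_ia_i\le1$ and $a_j\mu_j^2\le\mu_j$,
\[
E(\bar\theta_i-\theta_i)^2\ge\frac{\mu_i}{1+(2t_{2,i}+\mu_it_{1,i})/t_{1,i}^2}
=\frac{(\mu_it_{1,i})^2}{\mu_i(t_1t_{1,i}+2t_{2,i})}.
\]
Now $\sum_i\mu_it_{1,i}=t_1^2-t_2$. Also $\sum_i\mu_it_{2,i}=t_1t_2-t_3\le(t_2/t_1)(t_1^2-t_2)$, because $t_2^2\le t_1t_3$. By the Cauchy--Schwarz inequality,
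\begin{equation}\label{e:three}
\cB\ge\frac{t_1^2-t_2}{t_1+2t_2/t_1}\ge t_1-\frac{3t_2}{t_1}\ge t_1-3 .
\end{equation}
This proves (a).

For part (b), coordinates with $\ell_i=0$ contribute nothing to $\Delta(c)$. If $\ell_i>0$, then $h_i\le(2+\chi)\ell_i/(d-1)$. The $i$th term in \eqref{e:vt} is therefore at least
\[
\frac{1}{\lambda+\ell_i}\cdot\frac{(d+2)(d-1)}{d(d+1+\chi)}
=\frac1{\lambda+\ell_i}\Big\{1-\frac{d\chi+2}{d(d+1+\chi)}\Big\}\ge\frac{1-\chi/d}{\lambda+\ell_i},
\]
where the last step uses $\chi+\chi^2\ge2$. This proves (b). \qed

\section{Proof of Theorem \ref{t:main}: Expansion of the posterior mean}

We first derive an exact identity for the posterior. Using it twice shows that $\bar\theta$ is close to $\delta$. We then compute the risk of $\delta$, which is a polynomial in the data.

Fix $i$ and define
\[
\Gamma=\sum_{j\ne i}\mu_j\theta_j(\theta_j+m_j),\qquad
\zeta=\theta_i^2-m_i^2-\mu_i,\qquad
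\cD=\sum_{j\ne i}\mu_j(\theta_j+m_j)\partial_j .
\]

\begin{lemma}\label{l:id}
Let $f$ be a polynomial in $(\theta_j)_{j\ne i}$ whose coefficients may depend on $b$. Then
\[
E(f\Gamma e_i\mid b)=-\mu_iE\big[\theta_i\{f(T+\zeta)+\cD f\}\mid b\big].
\]
\end{lemma}

\begin{proof}
For $j\ne i$, take $F=\mu_i\mu_j(\theta_j+m_j)f$ in Lemma \ref{l:ibp}. Since $\theta_j\xi_i-\theta_i\xi_j=\theta_ie_j/\mu_j-\theta_je_i/\mu_i$, we have
\begin{align*}
L_{ij}F&=-\mu_i\theta_i\{\mu_jf+\mu_j(\theta_j+m_j)\partial_jf\},\\
(\theta_j\xi_i-\theta_i\xi_j)F&=f\{\mu_i\theta_i(\theta_j^2-m_j^2)-e_i\mu_j\theta_j(\theta_j+m_j)\}.
\end{align*}
Sum over $j\ne i$. Because $\|\theta\|^2=d$, we have $\sum_{j\ne i}(\theta_j^2-m_j^2-\mu_j)=-T-\zeta$, and the identity follows.
\end{proof}

The factor $\theta_j+m_j$ was chosen so that the constraint produces the observable quantity $T$. Since $\Gamma$ concentrates at $v$, the case $f=1$ suggests that $\bar\theta_i-m_i\approx-\mu_im_iT/v$. The next lemma bounds the error in this approximation.

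\begin{lemma}\label{l:approx}
$E\|\bar\theta-\delta\|^2\lesssim\tr(MN)/r^2$.
\end{lemma}

\begin{proof}
Fix $i$, and put $\eta=\Gamma/v-1$ and $\bar e_i=\bar\theta_i-m_i$. Lemma \ref{l:id} with $f=1/v$, and then with $f=(1-\eta)/v$, gives
\begin{align}
\bar e_i&=-E\Big\{\eta e_i+\mu_i\theta_i\frac{T+\zeta}v\Bigm|b\Big\},\label{e:first}\\
\bar e_i&=E\Big[\eta^2e_i-\mu_i\theta_i\Big\{\frac{(1-\eta)(T+\zeta)}v-\frac{\cD\Gamma}{v^2}\Big\}\Bigm|b\Big].\label{e:second}
\end{align}
The right side of \eqref{e:second} contains the term $-\mu_iT\bar\theta_i/v=-\mu_iTm_i/v-\mu_iT\bar e_i/v$. Substitute \eqref{e:first} for this last occurrence of $\bar e_i$. Since $\bar\theta_i-\delta_i=\bar e_i+\mu_iTm_i/v$, we obtain the exact formula
\begin{equation}\label{e:exact}
\bar\theta_i-\delta_i=E(A_1e_i+\mu_i\theta_iA_2\mid b),
\end{equation}
where
\[
A_1=\eta^2+\frac{\mu_iT\eta}v,\qquad
A_2=\frac{\eta T-(1-\eta)\zeta}v+\frac{\cD\Gamma+\mu_iT(T+\zeta)}{v^2}.
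\]

We next bound the ingredients. By \eqref{e:me},
\[
\Gamma-v=\sum_{j\ne i}\mu_j(1+\nu_j)(\theta_j^2-1)+\sum_{j\ne i}\mu_j\sigma_j\theta_jz_j-\mu_i(1+\nu_i).
\]
Also $\zeta=e_i(\theta_i+m_i)-\mu_i$ and $\cD\Gamma=\sum_{j\ne i}\mu_j^2(\theta_j+m_j)(2\theta_j+m_j)$. Using Lemma \ref{l:mom}, $v\ge t_1$ and $t_2\le\omega t_1$, we find for every $q$ that
\[
|\eta|_q\lesssim\frac{\sqrt{t_2}}{t_1}\le r^{-1/2}\le1,\qquad
|\zeta|_q\lesssim\sqrt\omega\le\sqrt{t_1},\qquad
|\cD\Gamma|_q\lesssim\omega t_1 .
\]
Recall that $|T|_q\lesssim\sqrt{t_1}$, $t_1=r\omega$ and $\omega\le1$. H\"older's inequality gives
\begin{equation}\label{e:A}
|A_1|_q\lesssim\frac1r+\frac{\omega}{\sqrt{rt_1}}\lesssim\frac1r,\qquad
|A_2|_q\lesssim\frac1{\sqrt{rt_1}}+\frac{\sqrt\omega}{t_1}+\frac\omega{t_1}\lesssim\frac1{r\sqrt\omega}.
\end{equation}
From \eqref{e:exact} and $\mu_i\le\omega$ we conclude that
\begin{equation}\label{e:b1}
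|\bar\theta_i-\delta_i|_2\lesssim\sqrt{\mu_i}/r .
\end{equation}

When $\mu_i\ge1/2$ this can be improved. Put $A=A_1+\mu_iA_2$, so that $|A|_q\lesssim1/r$ by \eqref{e:A}. Then \eqref{e:exact} reads
\[
\bar\theta_i-\delta_i=E(\theta_iA-m_iA_1\mid b).
\]
For fixed $b$ and $(\theta_j)_{j\ne i}$, the variable $A$ depends on $\theta_i$ only through $\theta_i^2$. By \eqref{e:post}, the conditional mean of $\theta_i$ given these variables is $|\theta_i|\tanh(b_i|\theta_i|)$. Its absolute value is at most $|b_i|\theta_i^2\le2|m_i|\theta_i^2$. Therefore
\begin{equation}\label{e:b2}
|\bar\theta_i-\delta_i|_2\le2|m_i\theta_i^2A|_2+|m_iA_1|_2\lesssim\sqrt{\nu_i}/r .
\end{equation}
Use \eqref{e:b1} if $\mu_i<1/2$ and \eqref{e:b2} otherwise. In both cases $E(\bar\theta_i-\delta_i)^2\lesssim\mu_i\nu_i/r^2$. Summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{l:risk}
$E\|\delta-\theta\|^2=t_1-G+O\{\tr(MN)/r^2\}$.
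\end{lemma}

\begin{proof}
Since $\theta-\delta=e+(T/v)Mm$,
\begin{equation}\label{e:expand}
E\|\delta-\theta\|^2=t_1+\frac2v\sum_i\mu_iE(Te_im_i)+\frac1{v^2}\sum_i\mu_i^2E(T^2m_i^2).
\end{equation}
By \eqref{e:me}, $e_im_i=\sigma_i^2(\theta_i^2-z_i^2)+(\mu_i-\nu_i)\sigma_i\theta_iz_i$. When this is multiplied by the terms in \eqref{e:T}, the only contributions to the mean come from
\[
E(T_2\theta_i^2)=2\alpha(\nu_i^2-p),\qquad E(T_0z_i^2)=2\sigma_i^2,\qquad E(T_1\theta_iz_i)=2\nu_i\sigma_i .
\]
Hence
\begin{equation}\label{e:cross}
E(Te_im_i)=-2\mu_i\nu_i\{\alpha p+(1-\alpha)\nu_i^2\}=-2\mu_i\nu_i\{p+O(1/d)\}.
\end{equation}

Next, expand $T^2m_i^2=(T_2+T_1+T_0)^2(\nu_i\theta_i+\sigma_iz_i)^2$ into 36 products. Each is homogeneous in $\theta$ of some degree $k\le6$, and each has mean $O(t_1\nu_i)$ by H\"older's inequality. The mean vanishes for odd $k$, and $E\varrho^k=1+O(1/d)$ for even $k$. By \eqref{e:hom}, replacing $\theta$ by $\theta^\circ$ in these products changes the total mean by $O(t_1\nu_i/d)=O(\omega\nu_i)$.

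After the replacement, $T$ becomes $\sum_jY_j$, where
\[
Y_j=(\nu_j^2-p)\{(\theta_j^\circ)^2-1\}+2\nu_j\sigma_j\theta_j^\circ z_j+\sigma_j^2(z_j^2-1).
\]
The $Y_j$ are independent and centered, and
\[
\sum_jEY_j^2=\sum_j\{2(\nu_j^2-p)^2+4\mu_j\nu_j^3+2\mu_j^2\nu_j^2\}=2dp-2dp^2=2pv .
\]
All $\nu_j^2$ lie in $[1-2\omega,1]$, so $|Y_i|_4\lesssim\sqrt\omega$. The variable $\nu_i\theta_i^\circ+\sigma_iz_i$ is $N(0,\nu_i)$ and independent of $(Y_j)_{j\ne i}$. It follows that
\begin{equation}\label{e:square}
E(T^2m_i^2)=2pv\nu_i+O(\omega\nu_i).
\end{equation}

Insert \eqref{e:cross} and \eqref{e:square} into \eqref{e:expand}. The main terms give $t_1-2G+G$. The errors are of order
\[
\tr(M^2N)\Big(\frac1{dt_1}+\frac\omega{t_1^2}\Big)\le\tr(MN)\Big(\frac1{dr}+\frac1{r^2}\Big)\le\frac{2\tr(MN)}{r^2}.\qedhere
\]
\end{proof}

Because $\bar\theta$ is the posterior mean, $E\|\delta-\theta\|^2=\cB+E\|\bar\theta-\delta\|^2$. Lemma \ref{l:approx} therefore gives part (b) of Theorem \ref{t:main}. Together with Lemma \ref{l:risk} it gives $t_1-\cB=G+O\{\tr(MN)/r^2\}$, which is part (a). The last assertion of the theorem follows from Proposition \ref{p:basic}(c), since $\hat\beta_r$ and $\hat\beta_+$ are equivariant. \qed

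\section{Proof of Theorem \ref{t:ball}: From spheres to balls}

Only the last inequality needs proof. Implied constants may now depend on $K$. The estimator $\tilde\beta_+$ is equivariant. For $0\le\tau\le1$, its risk at any point with $\|\beta\|^2=\tau c^2$ therefore equals its average risk over that sphere. We bound this average conditionally on $X$.

In the sequence model the parameter is now $\sqrt\tau\,\theta$, with $\theta$ uniform on $S(\sqrt d)$ as before. Thus $m_i=\sqrt\tau\,\nu_i\theta_i+\sigma_iz_i$ and $e_i=\sqrt\tau\,\mu_i\theta_i-\sigma_iz_i$. With $J=e^TMm$, the conditional average risk, multiplied by $\lambda$, is
\begin{equation}\label{e:Psi}
\tilde\Psi(\tau)=t_1-(1-\tau)t_2+E\Big(\frac{2\tilde TJ}v+\frac{\tilde T^2\|Mm\|^2}{v^2}\Big).
\end{equation}
The symbol $\cB$ still denotes the conditional Bayes risk at $\tau=1$.

Since $\|M\|\le v$, we always have $\tilde\Psi(\tau)\le2E\|e\|^2+8d^{3/2}E\|m\|^2\le10d^{5/2}$. This bound disposes of bounded $d$. It also disposes of the event $\|X\|_F^2>2nd$, whose probability is at most $e^{-nd/8}$. Outside this event, \eqref{e:rem} gives
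\[
v\ge t_1\ge\gamma d,\qquad t_2\ge t_1^2/d\ge\gamma^2d,\qquad\text{where }\gamma=\frac1{1+2K}.
\]
It remains to prove, for such $X$ and all large $d$, that
\begin{equation}\label{e:goal}
\sup_{0\le\tau\le1}\tilde\Psi(\tau)\le\cB+O(1/d).
\end{equation}

In the notation of \eqref{e:T},
\begin{align*}
T&=-(1-\tau)dp+\tau T_2+\sqrt\tau\,T_1+T_0,\\
J&=\sum_i\mu_i\big\{\sigma_i^2(\tau\theta_i^2-z_i^2)+\sqrt\tau(\mu_i-\nu_i)\sigma_i\theta_iz_i\big\}.
\end{align*}
Lemma \ref{l:mom} gives, uniformly in $\tau$,
\begin{equation}\label{e:taumom}
|T+(1-\tau)dp|_q\lesssim\sqrt d,\qquad|J|_q\lesssim(1-\tau)d+\sqrt d,\qquad\big|\|Mm\|^2\big|_q\lesssim d .
\end{equation}
Put $h=d^{-1/4}$, so that $T$ is truncated at $\pm2hd$ and $\sqrt d=h^2d$.

\medskip
\emph{The case $\tau\le1-h$.} By \eqref{e:taumom} and $|\tilde T|\le2hd$, the expectation in \eqref{e:Psi} is $O\{h(1-\tau)d\}$. Hence, for large $d$,
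\[
\tilde\Psi(\tau)\le t_1-(1-\tau)d\{\gamma^2-O(h)\}\le t_1-\tfrac12\gamma^2hd\le t_1-3\le\cB .
\]
The last step is \eqref{e:three}.

\medskip
\emph{The case $1-h\le\tau\le1$.} Let $\Psi(\tau)=t_1-(1-\tau)t_2+\Pi(\tau)$ be the expression \eqref{e:Psi} with $T$ in place of $\tilde T$. By \eqref{e:taumom}, both $|T|_q$ and $|J|_q$ are $O(hd)$. Hence
\[
V=\frac{2|TJ|}v+\frac{T^2\|Mm\|^2}{v^2}\qquad\text{satisfies}\qquad|V|_2\lesssim h^2d .
\]
The event $\tilde T\ne T$ requires $|T+(1-\tau)dp|>hd$. By \eqref{e:taumom} with $q=16$, it has probability $O(d^{-4})$. Therefore
\[
|\tilde\Psi(\tau)-\Psi(\tau)|\le E\big(V1_{\{\tilde T\ne T\}}\big)=O(1/d).
\]

The function $\Pi$ is a polynomial of degree at most six in $\sqrt\tau$. Its odd coefficients vanish, by the symmetry $\theta\mapsto-\theta$. So it is a polynomial of degree at most three in $\tau$, and $|\Pi|\le EV\lesssim h^2d$ on $[1-h,1]$. Markov's inequality for polynomials gives
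\[
\max_{[1-h,1]}|\Pi'|\le\frac{18}h\max_{[1-h,1]}|\Pi|\lesssim hd .
\]
For large $d$ this is smaller than $\gamma^2d\le t_2$, so $\Psi$ is increasing on $[1-h,1]$. Finally, $\Psi(1)$ is the risk of $\delta$ studied in Section 6. By Lemma \ref{l:approx},
\[
\Psi(\tau)\le\Psi(1)\le\cB+O(1/t_1)=\cB+O(1/d).
\]

This proves \eqref{e:goal}. Integrating over $X$ and multiplying by $c^2/d$ gives the theorem, because $R^{(\pi)}(c)=R^{(s)}(c)$. \qed

\begin{thebibliography}{99}\small

\bibitem{BS} Bai, Z.~D. and Silverstein, J.~W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} \textbf{32}, 553--605.

\bibitem{Bi} Bickel, P.~J. (1981). Minimax estimation of the mean of a normal distribution when the parameter space is restricted. \emph{Ann. Statist.} \textbf{9}, 1301--1309.

\bibitem{BMZ} Bobrovsky, B.~Z., Mayer-Wolf, E. and Zakai, M. (1987). Some classes of global Cram\'er--Rao bounds. \emph{Ann. Statist.} \textbf{15}, 1421--1438.

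\bibitem{CD} Chen, Z. and Dongarra, J.~J. (2005). Condition numbers of Gaussian random matrices. \emph{SIAM J. Matrix Anal. Appl.} \textbf{27}, 603--620.

\bibitem{DS} Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland.

\bibitem{D12} Dicker, L. (2012). Optimal estimation and prediction for dense signals in high-dimensional linear models. arXiv:1203.4572.

\bibitem{D16} Dicker, L.~H. (2016). Ridge regression and asymptotic minimax estimation over spheres of growing dimension. \emph{Bernoulli} \textbf{22}, 1--37.

\bibitem{GL} Gill, R.~D. and Levit, B.~Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} \textbf{1}, 59--79.

\bibitem{HMT} Halko, N., Martinsson, P.-G. and Tropp, J.~A. (2011). Finding structure with randomness: probabilistic algorithms for constructing approximate matrix decompositions. \emph{SIAM Rev.} \textbf{53}, 217--288.

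\bibitem{J} Jupp, P.~E. (2010). A van Trees inequality for estimators on manifolds. \emph{J. Multivariate Anal.} \textbf{101}, 1814--1825.

\bibitem{L} Levit, B.~Ya. (1980). On asymptotic minimax estimates of the second order. \emph{Theory Probab. Appl.} \textbf{25}, 552--568.

\bibitem{LY} Liu, J. and Yu, Z. (2026). TAP accuracy below the fluctuation scale and universal posterior geometry in spherical linear models. arXiv:2609.20577.

\bibitem{Mal} Maleki, A., Sen, S., Balakrishnan, S. et al.\ (2026). High-dimensional statistics: reflections on progress and open problems. arXiv:2605.05076.

\bibitem{Mar} Marchand, \'E. (1993). Estimation of a multivariate mean with constraints on the norm. \emph{Canad. J. Statist.} \textbf{21}, 359--366.

\bibitem{PWX} Pathak, R., Wainwright, M.~J. and Xiao, L. (2024). Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. \emph{Ann. Statist.} \textbf{52}. arXiv:2303.12613.

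\bibitem{P} Pinsker, M.~S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. \emph{Probl. Inf. Transm.} \textbf{16}, 120--133.

\bibitem{QS} Qiu, J. and Sen, S. (2023). The TAP free energy for high-dimensional linear regression. \emph{Ann. Appl. Probab.} \textbf{33}. arXiv:2203.07539.

\bibitem{YL} Yu, Z. and Liu, J. (2025). Proof of the TAP free energy for high-dimensional linear regression with spherical priors at all temperatures. arXiv:2506.20768.

\end{thebibliography}
\end{document}
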